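\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Co}{\mathcal C}
\newcommand{\Hh}{\mathcal H}
\newcommand{\pp}{\mathcal{PP}'}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\db}{\bar\partial}
\newcommand{\pf}{\noindent Proof.\ }
\begin{document}

\title{TWISTOR BUNDLES AND THE FULL EINSTEIN EQUATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nurowski showed that the self-dual Einstein-Weyl equations are the integrability conditions of a natural almost hermitian structure on the product twistor bundle $\pp$. We determine how far such an encoding can be freed from self-duality. In any dimension $n\ge4$ and any signature, consider a distribution on an arbitrary finite-dimensional bundle which depends on a finite jet of the geometry and is involutive for all solutions of the Einstein, or the Einstein-Weyl, equations. We prove that if its projection to the base has rank at least two, then it is trivial: it is the pull-back of one fixed involutive distribution on a jet space. It follows that no natural almost complex structure, of any order, is integrable for all Einstein metrics near one with a Killing field. Near the flat 4-metric none is integrable for Ricci-flat metrics of both dualities. The bound on the rank is sharp. The full Riemannian Einstein equations are the integrability conditions of a natural CR-structure of rank three on $\pp$, and three is the largest possible rank.
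\end{abstract}

\section{Introduction}

Twistor theory solves the self-duality equations by turning them into the integrability conditions of an almost complex structure \cite{Pen,AHS}. It has long been asked whether the full Einstein equations can be treated in the same way. Nurowski \cite{Nur} studied this question on the fibre product $\pp$ of the two twistor bundles of a 4-manifold. He found an almost hermitian structure on $\pp$ which is integrable exactly for self-dual Einstein-Weyl geometries. He also wrote the Einstein-Weyl equations alone as one invariant equation on $\pp$, but this equation became a Frobenius condition only together with self-duality. Other almost complex structures defined by a connection are studied in \cite{OR,Des,Dav}. The integrability conditions found on product twistor spaces in \cite{Des,Dav} again include self-duality.

In this paper we prove that no change of the bundle or of the structure can remove this restriction, as long as the fibres are finite-dimensional and finitely many derivatives of the metric are used.

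The closest earlier results come from the theory of integrable systems. Marvan \cite{Mar} proved non-existence of nontrivial zero-curvature representations for non-overdetermined systems in higher dimensions. Verbovetsky \cite{Ver} extended the underlying cohomology vanishing, which goes back to Vinogradov \cite{Vin}, to gauge theories. These results concern distributions which project onto the whole tangent space of the base. Calderbank and Kruglikov \cite{CK} proved that a nontrivial dispersionless Lax pair of a determined system is characteristic. Their Lax pairs are distributions of rank two on bundles with one-dimensional fibres. We treat complex distributions of any rank, on bundles with any fibres, for equations which are not determined. From \cite{Vin,Mar,Ver} we take the method of filtering contact forms by their order, and our notion of triviality is modelled on that of \cite{CK}.

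Section 2 recalls the theorem of \cite{Nur} and states the problem.

Section 3 describes the jets of solutions of the Einstein, Einstein-Weyl and anti-self-duality equations. Its main result is an exactness property of their symbols (Lemma 3.2), which can fail only for totally null 2-planes in dimension four.

Section 4 defines the distributions we study. It also shows that the exceptional null planes can occur on an open set only for the anti-self-duality equations (Lemma 4.1).

Section 5 contains the main result, Theorem 5.1. For $n\ge4$, every distribution which is involutive on all Einstein, or all Einstein-Weyl, geometries is trivial wherever its projection to the base has rank at least two. For anti-self-dual metrics the only alternative to triviality, on an open dense set, is to map to the usual twistor distribution (Theorem 5.2).

Section 6 deals with natural structures. A natural complex structure for all Einstein metrics near a given Riemannian one exists if and only if that metric has no Killing field (Corollary 6.1), and then its holomorphic coordinates are differential invariants. Theorem 6.2 assumes no field equations. It says that, to first order around the flat metric, integrability of any natural almost complex structure confines the Weyl tensor, or one half of it if $n=4$, to a finite-dimensional space. For structures built from the Levi-Civita connection alone, this tensor must vanish exactly (Corollary 6.3).

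Section 7 shows that the hypotheses are sharp. In particular it encodes the full Einstein-Weyl and Einstein equations as integrability conditions, using distributions whose projection to the base has rank one (Theorems 7.1 and 7.2).

\section{Summary of the self-dual case}

Let $\M$ be an oriented 4-manifold with a Weyl geometry $(g,A)$. Thus $g$ is a metric, $A$ is a 1-form, and the Weyl connection is the torsion-free connection for which the derivative of $g$ is $-A\otimes g$. Let $S$ be the trace-free symmetric part of its Ricci tensor. The Einstein-Weyl equations are $S=0$.

The totally null 2-planes in $T^\C\M$ form two $\C P^1$ bundles, $\mathcal P$ (self-dual planes) and $\mathcal P'$ (anti-self-dual planes). On a bundle with complex fibres we write $V^-$ for the vertical vectors of type $(0,1)$. The twistor distribution $\mathcal N$ on $\mathcal P$ is spanned by $V^-$ and the horizontal lift of the tautological plane. It is involutive if and only if $W^+=0$ \cite{Pen,AHS}.

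Two planes of opposite duality meet in a null line, so $\pp$ is the bundle of complex null directions. In the notation of \cite{Nur}, let $E$, $E'$ be the vertical $(1,0)$-forms of the two factors. Let $\Lambda$, $F'$ be horizontal forms annihilating the tautological anti-self-dual plane.

\begin{theorem}[\cite{Nur}, Sections 6 and 7]\
\begin{itemize}
\item[1)] The equation $dE\wedge\Lambda\wedge F'\wedge E=0$ holds on $\pp$ if and only if $S=0$.
\item[2)] The annihilator of $(\Lambda,F',E,E')$ is involutive if and only if $S=0$ and $W^-=0$. It is an almost hermitian structure in the Euclidean and neutral signatures, and an almost optical geometry in the Lorentzian one.
\end{itemize}
\end{theorem}

The problem is to find a structure, on this or any other bundle, whose integrability condition is $S=0$ alone.

\section{Jets of Einstein and Einstein-Weyl geometries}

\subsection{Definitions}

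From now on $\dim\M=n\ge4$, and metrics are real, of a fixed but arbitrary signature. All considerations are local on $\M$. The unknown $u$ is a metric $g$ or a pair $(g,A)$, and $\E$ is one of the following systems:
\begin{itemize}
\item[(E)] ${\rm Ric}(g)=\lambda g$, with a fixed real constant $\lambda$;
\item[(EW)] $S(g,A)=0$;
\item[(ASD)] $W^+(g)=0$, with $n=4$ and Euclidean or neutral signature.
\end{itemize}
We give $\partial^Ig$ the order $|I|$ and $\partial^IA$ the order $|I|+1$, and count jets accordingly. Let $\E^j$ be the set of $j$-jets which satisfy the equations and their derivatives of order at most $j$.

Each system is quasilinear of order two. Freezing its principal part at a point and replacing $\partial$ by a complex covector $k$, we get a polynomial matrix $\sigma(k)$. It acts on a variation $h$ of $g$, or on a variation $(h,\eta)$ of $(g,A)$. The \emph{symbol module} $\Sigma$ at that point consists of the polynomial rows $f(k)$, acting on the same variations, modulo the rows $e(k)\sigma(k)$ with $e$ polynomial. It is graded by order, $\Sigma=\bigoplus_{j\ge0}\Sigma_j$.

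Put $q(k)=g^{-1}(k,k)$. We verify the following facts in Appendix A.
\begin{itemize}
\item[(S1)] For (EW) and (ASD), $\sigma(k)$ is onto if $q(k)\ne0$. In these cases we put $B=0$.
\item[(S2)] For (E) there is a matrix $B(k)$, linear in $k$, with $B\sigma=0$. It is onto for every $k\neq0$, and $\ker B(k)={\rm im}\,\sigma(k)$ if $q(k)\ne0$.
\end{itemize}

\begin{lemma}
Each $\E^j$ is a manifold, and each of its points is the jet of a local analytic solution. For $j\ge1$ the projection $\E^j\to\E^{j-1}$ is an affine bundle. It is modelled on the homogeneous polynomial solutions of order $j$ of $\sigma(\partial)=0$, a space whose complex dual is $\Sigma_j$.
\end{lemma}

\pf The system (E) is involutive in every dimension and signature (\cite{Gas}; \cite[Theorem 1]{Kru}). So it is formally integrable, and the Cartan-K\"ahler theorem gives the solutions.

In the other two cases choose coordinates with $q(dx^1)\neq0$. By (S1) the equations can be solved for $\partial_1^2$ of some components of $g$ and $\partial_1$ of some components of $A$. The other components may be prescribed freely. This is a Cauchy-Kovalevskaya system, and the claims follow. $\Box$

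\subsection{Exactness of the symbols}

A complex vector $v$ defines a linear polynomial $k(v)$, which acts on $\Sigma$ by multiplication. Call a subspace $U\subset T^\C_x\M$ \emph{exceptional} if $n=4$ and $U$ is a totally null 2-plane.

\begin{lemma}\
\begin{itemize}
\item[1)] If $v\ne0$, multiplication by $k(v)$ is injective on $\Sigma$.
\item[2)] Let $v_1,\dots,v_r$ span a non-exceptional space $U$ with $\dim U\ge2$. If $m_a\in\Sigma_j$ satisfy $k(v_a)m_b=k(v_b)m_a$ for all $a,b$, then $m_a=k(v_a)w$ for some $w\in\Sigma_{j-1}$. Here $\Sigma_{-1}=0$.
\end{itemize}
\end{lemma}

\pf Let $L$ be a space of covectors with $\dim L\ge2$ on which $q$ is not identically zero. We claim that
\begin{equation}\label{star}
e\sigma=0\ \text{ on }L\quad\Longrightarrow\quad e=\zeta B\ \text{ on }L\text{ for a polynomial row }\zeta .
\end{equation}
In case (S1), $e$ vanishes on a dense subset of $L$ and there is nothing more to prove. In case (S2) we may take $e$ homogeneous. The row $e(k)$ lies in the row space of $B(k)$ for non-null $k\in L$. Since $B$ has constant rank on $L\setminus\{0\}$, this remains true on all of $L\setminus\{0\}$. There $e=\zeta B$ with a unique holomorphic homogeneous $\zeta$. By the Hartogs theorem $\zeta$ extends to $L$, so it is a polynomial.

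1) Suppose $k(v)f=e\sigma$. Apply (\ref{star}) to the annihilator of $v$, whose dimension $n-1$ is too large for it to be totally null. We get $e=\zeta B+k(v)e'$. Since $B\sigma=0$, this gives $f=e'\sigma$.

2) The annihilator of a 2-plane is totally null only if that plane is exceptional. If $n=4$ and $\dim U\ge3$, then $U$ contains a plane which is not totally null. So after a linear change of the $v_a$ and $m_a$ we may assume that $v_1,v_2$ are independent and that (\ref{star}) applies to their annihilator.

Put $t_a=k(v_a)$ and represent $m_a$ by $f_a$. Then $t_1f_2-t_2f_1=e\sigma$, and (\ref{star}) gives $e=\zeta B+t_1e_2-t_2e_1$. Hence
$$t_1(f_2-e_2\sigma)=t_2(f_1-e_1\sigma)$$
as polynomial rows. As $t_1$ and $t_2$ are coprime, $m_1=t_1w$ and $m_2=t_2w$ for some $w$, which we may take in $\Sigma_{j-1}$. For any other $b$ we have $t_1(m_b-t_bw)=0$, and 1) completes the proof. $\Box$

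\section{Geometry of generalized twistor bundles}

\subsection{Local distributions}

Let $\Y^m\to\E^m$ be any submersion of finite-dimensional manifolds. Its image may be a small open set. Let $\Y^j$, for $m\le j\le\infty$, be its pull-back to $\E^j$. A solution $u$ defines a manifold $Y_u=(j^mu)^*\Y^m$, with a projection $\pi:Y_u\to\M$ and embeddings $Y_u\to\Y^j$. Locally $\Y^m$ is a product of $\E^m$ and a fibre with coordinates $y$, so $(x,y)$ are coordinates on every $Y_u$. The bundles $\mathcal P$, $\pp$, and all tensor and frame bundles are examples.

\begin{definition}
A \emph{local distribution} $D$ assigns to each solution $u$ a subbundle $D_u\subset T^\C Y_u$ of fixed rank which, in these coordinates, is a smooth function of $y$ and of a jet of $u$ at $x$ of fixed finite order. It is \emph{involutive on $\E$} if every $D_u$ is closed under brackets. Its \emph{horizontal rank} at a point is the dimension of $U=\pi_*D$.
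\end{definition}

The condition $\dim U\ge2$ is open. We identify an almost complex structure with its bundle $D=T^{0,1}$. Then $U+\bar U=T^\C\M$, so its horizontal rank is at least two everywhere.

\begin{definition}
A local distribution $D$ of corank $c$ is \emph{trivial} at $p\in\Y^\infty$ if, for some finite $l$, there are 1-forms $\omega^1,\dots,\omega^c$ on $\Y^l$, defined near the image of $p$, such that
\begin{itemize}
\item[i)] $d\omega^\mu\wedge\omega^1\wedge\dots\wedge\omega^c=0$ for all $\mu$;
\item[ii)] for every solution $u$, their pull-backs to $Y_u$ span the annihilator of $D_u$.
\end{itemize}
\end{definition}

The involutivity of a trivial distribution owes nothing to the field equations. Indeed, extend the forms to jets of arbitrary fields by pulling them back under a local retraction onto $\Y^l$. Their pull-backs to the graph of \emph{any} nearby field $u$ define an involutive distribution, and this equals $D_u$ when $u$ is a solution. So a trivial distribution is not a Lax representation in the sense of \cite{CK}.

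\subsection{Contact forms}

Functions and forms on open subsets of $\Y^\infty$ are complex-valued and come from some finite $\Y^j$. Let $\hat\partial_i$ be the total derivatives. A \emph{total} vector field is a combination of the $\hat\partial_i$ and the $\partial/\partial y$ with function coefficients. Such a field restricts to each $Y_u$, and $D$ is spanned by total fields. By Lemma 3.1, an identity between functions holds on $\Y^\infty$ as soon as it holds on every $Y_u$.

Let $\Co_j$ be the module generated by the forms $\theta_f=df-(\hat\partial_if)dx^i$, where $f$ is a function on $\E^j$. Put $\Co_{-1}=0$. The union $\Co$ of the $\Co_j$ consists of the \emph{contact forms}, those which annihilate all total fields. The module $\Co_j$ is the pull-back of the complex cotangent bundle of the fibres of $\E^j\to\M$. So by Lemma 3.1, $\Co_j/\Co_{j-1}$ is the module of sections of the vector bundle $\Sigma_j$.

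We have $L_{\hat\partial_i}\theta_f=\theta_{\hat\partial_if}$ and $L_{\partial/\partial y}\theta_f=0$. Hence for a total field $X$ with $\pi_*X=v$,
\begin{equation}\label{sym}
L_X\Co_j\subset\Co_{j+1},\qquad L_X\ \text{ induces }\ k(v):\Sigma_j\to\Sigma_{j+1}.
\end{equation}

\subsection{Totally null planes}

The first half of the next proof is the classical argument relating totally null surfaces to the Weyl tensor; compare \cite{Pen}. Here $\nabla$ is the Levi-Civita connection of $g$, pulled back to $Y_u$.

\begin{lemma}
Let $D$ be involutive on $\E$, and let $U$ be exceptional on a non-empty open set $O\subset\Y^\infty$. Then $\E$ is {\rm(ASD)}, the plane $U$ is self-dual on $O$, and $\nabla_XU\subset U$ there for all $X\in D$.
\end{lemma}

\pf Take sections $X,X',X''$ of $D_u$, with projections $v,v',v''$. The expression $g(\nabla_Xv',v'')$ is skew in its last two arguments, because $U$ is totally null. It is symmetric in its first two, because $\nabla_Xv'-\nabla_{X'}v=\pi_*[X,X']\in U$. So it vanishes, and $\nabla_XU\subset U^\perp=U$.

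Let $v_1,v_2$ be a basis of $U$. Since $D_u$ is involutive, the curvature operator of $v_1\wedge v_2$ preserves $U$. This gives the first of the equations
\begin{equation}\label{gs}
W(v_1,v_2,v_1,v_2)=0,\qquad(\nabla_{v_1}W)(v_1,v_2,v_1,v_2)=0,
\end{equation}
as the Ricci terms vanish on a totally null plane. The second follows by differentiating the first along $D_u$.

Shrink $O$ so that $U$ has a fixed duality, and suppose that we are not in the case allowed by the lemma. Let $v_1,v_2$ span any totally null plane of that duality. Choose covectors $k,\varepsilon$ which span a totally null plane and restrict to the basis dual to $v_1,v_2$. Then $k\wedge\varepsilon$ has the same duality as $v_1\wedge v_2$. For $j\ge2$ the tensor $h=(k\cdot x)^j\varepsilon^2$ has linearized curvature equal to a non-zero multiple of $(k\cdot x)^{j-2}(k\wedge\varepsilon)^2$. This curvature is Ricci-flat, and in case (ASD) it is anti-self-dual. So $h$, with $\eta=0$, solves $\sigma(\partial)=0$, and so do its real and imaginary parts.

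Take $j=2$ and $j=3$. By Lemma 3.1, the left-hand sides of (\ref{gs}) are non-constant affine functions on the fibres of $\E^2\to\E^1$ and of $\E^3\to\E^2$, respectively.

The image of $O$ in $\E^3$ is open. Choose first a 2-jet under it for which the first equation does not hold for all planes of the given duality. This equation is a quartic on $\C P^1$, so at most four planes satisfy it. Then choose a 3-jet in the image of $O$, over this 2-jet, for which the second equation fails for a chosen basis of each of these planes. This contradicts (\ref{gs}). $\Box$

\section{Integrability and the Einstein-Weyl equations}

\begin{proposition}
Let $D$ be involutive on $\E$, with horizontal rank at least two at $p$. Suppose that the points where $U$ is not exceptional are dense near $p$. Then $D$ is trivial at $p$, and the span of the forms $\omega^\mu$ is unique.
\end{proposition}

\pf Near $p$ choose a frame $X_1,\dots,X_r$ of $D$ consisting of total fields, with $v_a=\pi_*X_a$ and $v_1\neq0$. Write $L_a=L_{X_a}$. By involutivity $[X_a,X_b]=c_{ab}^eX_e$. Choose a column $\alpha$ of $c$ independent combinations of the $dx$, $dy$ which annihilate $D$.

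The 1-forms annihilating all $X_a$ are spanned by the entries of $\alpha$ and by $\Co$. The operators $L_a$ preserve them and satisfy $[L_a,L_b]=c^e_{ab}L_e$ on them. So if $\omega=\alpha+\theta$, with $\theta$ a column of contact forms, then
\begin{equation}\label{Lom}
L_a\omega=\Gamma_a\omega+\psi_a .
\end{equation}
Here the $\Gamma_a$ are matrices of functions which do not depend on $\theta$, and the $\psi_a$ are columns of contact forms.

\medskip\noindent
\emph{Step 1. We can choose $\theta$ so that all $\psi_a$ vanish.}

Apply $[L_a,L_b]=c^e_{ab}L_e$ to $\omega$ and take the part in $\Co$. This gives
$$L_a\psi_b-L_b\psi_a=\Gamma_a\psi_b-\Gamma_b\psi_a+c_{ab}^e\psi_e .$$
Suppose that all $\psi_a$ have entries in $\Co_j$, and let $m_a$ be their classes in $\Sigma_j$. The right-hand side lies in $\Co_j$, so (\ref{sym}) gives $k(v_a)m_b=k(v_b)m_a$.

By Lemma 3.2.1 the map $w\mapsto(k(v_a)w)_a$ is injective on $\Sigma_{j-1}$ at every point near $p$, exceptional or not. Its image is therefore a closed subbundle. By Lemma 3.2.2 the section $(m_a)$ lies in this subbundle on a dense set, and hence everywhere. So $m_a=k(v_a)w$ with a smooth $w$.

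Lift $w$ to a column $\theta'$ with entries in $\Co_{j-1}$, and replace $\omega$ by $\omega-\theta'$. Then $\psi_a$ becomes $\psi_a-L_a\theta'+\Gamma_a\theta'$, which lies in $\Co_{j-1}$. After finitely many such steps
\begin{equation}\label{inv}
L_a\omega=\Gamma_a\omega .
\end{equation}

\noindent
\emph{Step 2. A column $\Theta$ with entries in $\Co$, or in $\Co\otimes\Co$, which satisfies $L_1\Theta=\Gamma_1\Theta$ is zero.}

Suppose that the entries lie in $\Co_j\otimes\Co$. Reduce the equation modulo $\Co_j\otimes\Co$. By (\ref{sym}), $k(v_1)\otimes1$ annihilates the class of $\Theta$ in $\Sigma_j\otimes\Co$. By Lemma 3.2.1 this class is zero, so the entries lie in $\Co_{j-1}\otimes\Co$. Descending on $j$ gives $\Theta=0$. The argument for $\Co$ is the same.

\medskip\noindent
\emph{Step 3. The entries of $\omega$ generate a differential ideal.}

Let $\mathcal I$ be the algebraic ideal which they generate. Choose combinations $\beta^a$ of the $dx$, $dy$ with $\beta^a(X_b)=\delta^a_b$. The module of all 1-forms is the direct sum of the span of $\omega$, the span of the $\beta^a$, and $\Co$. By (\ref{inv}), $i_{X_a}d\omega=\Gamma_a\omega$. So $d\omega$ contains no $\beta^a$ modulo $\mathcal I$, and
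$$d\omega\equiv\Theta\pmod{\mathcal I}$$
for a unique column $\Theta$ with entries in $\bigwedge^2\Co$. The operator $L_a$ preserves both $\mathcal I$ and $\bigwedge^2\Co$, and
$$L_a\,d\omega=d(\Gamma_a\omega)\equiv\Gamma_a\Theta\pmod{\mathcal I}.$$
Hence $L_a\Theta=\Gamma_a\Theta$, and $\Theta=0$ by Step 2.

\medskip
The forms $\omega^\mu$ come from some $\Y^l$, and Step 3 gives property i) there. Contact forms vanish on each $Y_u$, which gives ii).

Any other system of forms satisfying i) and ii) can be normalized to $\alpha+\tilde\theta$ with $\tilde\theta$ contact, and by i) it satisfies (\ref{inv}). Step 2 then shows that $\tilde\theta=\theta$. $\Box$

\medskip
For (E) and (EW), Lemma 4.1 shows that the density hypothesis always holds. We obtain our main result.

\begin{theorem}
Let $n\ge4$, and let $\E$ be the Einstein equations with any constant $\lambda$, or the Einstein-Weyl equations, in any signature. Every local distribution which is involutive on $\E$ is trivial at every point where its horizontal rank is at least two.
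\end{theorem}

\begin{corollary}
Let $D$ be a local almost complex structure which is integrable for all solutions of {\rm(E)} or of {\rm(EW)}.
\begin{itemize}
\item[1)] Near every point there are functions $\Phi^\mu(y,j^l_xu)$ which are holomorphic coordinates on $Y_u$ for all solutions $u$ at once.
\item[2)] Suppose that $\Y^m\to\E^m$ is a bundle with compact fibres. For every solution $u'$ which is $C^\infty$-close to $u$ near $x$, a neighbourhood of $\pi^{-1}(x)$ in $Y_u$ is biholomorphic to an open subset of $Y_{u'}$.
\end{itemize}
\end{corollary}

\pf The forms $\omega^\mu,\bar\omega^\mu$ are independent, since their pull-backs to $Y_u$ are. By Nirenberg's complex Frobenius theorem \cite{Nir}, a closed system with this property is locally spanned by differentials $d\Phi^\mu$. This proves 1).

By uniqueness, the spans of the $\omega^\mu$ agree on overlaps. By compactness they define one system near the whole fibre, on one $\Y^l$. The equations $\omega=\bar\omega=0$ define a real foliation there, with a transverse complex structure. The manifolds $Y_u$ and $Y_{u'}$ are nearby transversals of complementary dimension. Sliding along the leaves preserves the $\Phi^\mu$ and gives the biholomorphism. $\Box$

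\medskip
In the construction of \cite{Pen,AHS}, by contrast, a neighbourhood of a fibre determines the local conformal structure. That construction is essentially the only nontrivial one for its equations.

\begin{theorem}
Let $D$ be involutive on {\rm(ASD)}, with horizontal rank at least two. Near each point of an open dense subset of $\Y^\infty$, one of the following holds:
\begin{itemize}
\item[1)] $D$ is trivial;
\item[2)] $U$ is a self-dual totally null plane, and the map $Y_u\to\mathcal P$ which it defines sends $D_u$ into $\mathcal N$.
\end{itemize}
\end{theorem}

\pf Let $O$ be the interior of the set where $U$ is exceptional. Outside its closure Proposition 5.1 applies. On $O$, Lemma 4.1 shows that $U$ is self-dual and $\nabla_XU\subset U$ for $X\in D$. The latter says that the image of $X$ in $T^\C\mathcal P$ has no vertical $(1,0)$ part. Its horizontal part lies in the tautological plane by construction. $\Box$

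\section{Natural structures}

\subsection{Killing fields}

We call $D$ \emph{natural} if the orientation-preserving local diffeomorphisms of $\M$ act on $\Y^m$, covering their action on jets, and preserve $D$. As usual, the action at a point is to depend smoothly on a finite jet of the diffeomorphism. A vector field $\xi$ on $\M$ then lifts to a field $\tilde\xi$ on $\Y^\infty$. Each component of $\tilde\xi$ is linear in a finite jet of $\xi$, and $[\tilde\xi,D]\subset D$.

\begin{theorem}
Let $D$ be natural and involutive on {\rm(E)} or {\rm(EW)}, with horizontal rank at least two at $p=(y,j^\infty_xu)$. Then $\omega^\mu(\tilde\xi)=0$ near $p$ for every $\xi$. In particular, every infinitesimal symmetry of $u$ lifts to a section of $D_u$ near that point.
\end{theorem}

\pf The column $f=\omega(\tilde\xi)$ is a linear differential expression in $\xi$, with functions on $\Y^\infty$ as coefficients. By (\ref{inv}),
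$$X_1f=(L_1\omega)(\tilde\xi)+\omega([X_1,\tilde\xi])=\Gamma_1f .$$
The field $\xi$ is arbitrary. Comparing its highest derivatives shows that $k(v_1)$ annihilates the leading symbol of $f$. So $f=0$.

If $\xi$ preserves $u$, then $\tilde\xi$ is tangent to $Y_u$, where $\omega$ restricts to $\alpha$. $\Box$

\medskip
In the natural case, therefore, the coordinates $\Phi^\mu$ of Corollary 5.1 are differential invariants.

\begin{corollary}
Let $n\ge4$, let ${\rm Ric}(g)=\lambda g$, and let $x\in\M$.
\begin{itemize}
\item[1)] Suppose that $g$ has a non-zero germ of Killing field at $x$. Then no natural almost complex structure, on any bundle and of any order, is defined for $g$ at a point over $x$ and integrable for all nearby solutions of {\rm(E)}. The same holds for natural distributions with $D\cap\bar D=0$ and horizontal rank at least two.
\item[2)] If $g$ is positive definite and has no such germ, then such an almost complex structure exists.
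\end{itemize}
\end{corollary}

\pf 1) The lift of the Killing field is real and lies in $D_g$. So it lies in $D_g\cap\bar D_g=0$, and the field vanishes near $x$.

2) The metric is analytic \cite{DK}. By Nomizu's theorem \cite{Nom}, a vector tangent to the orthonormal frame bundle which annihilates the components of all covariant derivatives of the curvature comes from a local Killing field. So $n(n+1)/2$ of these components are coordinates near a frame at $x$, for $g$ and for all nearby metrics. Pair them into complex coordinates, after multiplying the bundle by $\R$ if their number is odd. $\Box$

\medskip
In particular, no natural almost complex structure defined for all metrics has the Einstein equations as its integrability conditions. The same follows for the Einstein-Weyl equations by putting $A=0$.

The optical geometries of \cite{Nur} are excluded as well. For them $D\cap\bar D$ has rank one and $D+\bar D$ has corank one, so the horizontal rank is at least two. But for a metric of constant curvature Theorem 6.1 shows that $D\cap\bar D$ has rank at least $n$.

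\subsection{Perturbations of the flat metric}

We now impose no field equations, so $\Y^m$ lies over jets of arbitrary metrics. Let $D$ be natural and involutive for the flat metric $g_0$ on $\R^n$. Write $D_0=D_{g_0}$. Let $\Hh$ be the complex span of the polynomial symmetric tensors $h$ for which the Frobenius tensor of $D_{g_0+\tau h}$ is $O(\tau^2)$ at every point of $Y_{g_0}$.

By naturality, $\Hh$ is invariant under translations and rotations and contains $L_\xi g_0$ for all polynomial $\xi$. We write $W(h)$ for the linearized Weyl tensor. The following algebraic fact is proved in Appendix B.

\begin{lemma}
Let $W_*=W$ if $n\ge5$, and let $W_*$ be $W^+$ or $W^-$ if $n=4$. Let $s,t$ be complex linear functions whose differentials span a totally null plane, of the duality of $W_*$ if $n=4$. If $W_*(\Hh)$ is infinite-dimensional, then $H(s,t)\,ds\,dt\in\Hh$ for every polynomial $H$.
\end{lemma}

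\begin{theorem}
Suppose that at some point $z\in Y_{g_0}$ the horizontal rank is at least two and $D_0\cap\bar D_0=0$. If $n\ge5$, then $W(\Hh)$ is finite-dimensional. If $n=4$, then $W^+(\Hh)$ or $W^-(\Hh)$ is finite-dimensional.
\end{theorem}

\pf Let $U$ be the projection of $D_0$ at $z$. If $n=4$, choose $W_*$ so that the 2-forms of its duality do not all vanish on $U$. Suppose that $W_*(\Hh)$ is infinite-dimensional.

The planes of Lemma 6.1 form one $SO(n,\C)$-orbit. Their 2-forms $ds\wedge dt$ span all 2-forms if $n\ge5$, and all those of the chosen duality if $n=4$. So for a dense set of these planes, $ds$ and $dt$ are independent on $U$. Fix such a plane.

Work in coordinates $(x,y)$ near $z$, and put $N=T^\C Y_{g_0}/D_0$. For a section $\nu$ of $N$ and a section $\mu$ of ${\rm Hom}(D_0,N)$ define, modulo $D_0$,
$$\db\nu(X)=[X,\nu],\qquad\db\mu(X,X')=[X,\mu(X')]-[X',\mu(X)]-\mu([X,X']).$$
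Then $\db^2=0$. The derivative of $D_{g_0+\tau h}$ at $\tau=0$ is a section $\mu(h)$ of ${\rm Hom}(D_0,N)$, given by a linear differential operator in $h$. The derivative of the Frobenius tensor is $\db\mu(h)$.

The flow of $\xi$ carries $D$ for the pulled-back metric to $D_0$. Differentiating this statement gives
$$\mu(L_\xi g_0)=\db\nu_\xi ,$$
where $\nu_\xi$ is a linear differential operator in $\xi$. For a Killing field, $-\nu_\xi$ is the class of its lift.

By Lemma 6.1, $\db\mu(H\,ds\,dt)=0$ for all polynomials $H$. This is an identity between differential operators in $H(s,t)$. Put $k=k_sds+k_tdt$, and let $m_a(k_s,k_t)$ be the leading symbol of $\mu(H\,ds\,dt)(X_a)$, for a frame $X_a$ of $D_0$. The identity gives $k(v_a)m_b=k(v_b)m_a$. Two of the linear forms $k(v_a)$ are independent, so $m_a=k(v_a)w$ for a polynomial $w$ with smooth coefficients. Subtracting $\db$ of an operator with symbol $w$ lowers the order. By induction,
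$$\mu(H\,ds\,dt)=\db\nu(H)$$
for a linear differential operator $\nu$.

Now take $\xi=a(s)\,{\rm grad}\,t$, with $a$ a polynomial. Then $L_\xi g_0=2a'(s)\,ds\,dt$, and so
$$\db\big(\nu_\xi-2\nu(a')\big)=0 .$$
The expression in brackets is an ordinary differential operator in $a$. Its leading coefficient is annihilated by every $ds(v_a)$, so the operator is zero. Taking $a=1$ shows that the lift of the translation ${\rm grad}\,t$ lies in $D_0$ at $z$.

As the plane and its basis vary, the vectors ${\rm grad}\,t$ span $\C^n$. So the lifts of the real translations lie in $D_0\cap\bar D_0$ at $z$, which is a contradiction. $\Box$

\medskip
This theorem is a linearized statement, but it applies to every system of equations which one might hope to encode. For example, it shows that one complex structure cannot serve both dualities.

\begin{corollary}
No natural almost complex structure, defined near the flat Euclidean 4-metric, is integrable for all nearby self-dual Ricci-flat metrics and also for all nearby anti-self-dual ones.
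\end{corollary}

\pf Let $\varphi$ be a real harmonic polynomial on $\C^2$. Near any point, the Cauchy-Kovalevskaya theorem gives solutions $\varphi_\tau=\tau\varphi+O(\tau^2)$ of
$$\det(\delta_{ab}+\partial_a\partial_{\bar b}\varphi_\tau)=1 .$$
They define Ricci-flat K\"ahler metrics, which are anti-self-dual. So $\partial_a\partial_{\bar b}\varphi\,dz^ad\bar z^b\in\Hh$.

Take the real and imaginary parts of $(st)^j$, where $s=z^1$ and $t=\bar z^2$. We get $(st)^{j-1}ds\,dt\in\Hh$, with curvature proportional to $(st)^{j-2}(ds\wedge dt)^2$. Thus $W^-(\Hh)$ is infinite-dimensional. Using a complex structure of the opposite orientation, we see that $W^+(\Hh)$ is infinite-dimensional too. This contradicts Theorem 6.2. $\Box$

\subsection{Structures built from the connection}

Suppose that $Y_g$ is associated with the bundle of oriented orthonormal frames, with some fibre $F$. We say that $D$ is \emph{built from the connection} if, under the Levi-Civita splitting, it is given by a rotation-invariant subbundle of $\C^n\oplus T^\C F$ over $F$. The structures of \cite{AHS}, and those of \cite{Nur} with $A=0$, are of this kind.

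The Frobenius tensor of such a $D$, evaluated on $X,X'$, is the sum of two terms. One is its value for the flat metric. The other is, up to sign, the class of the vertical vector generated by the curvature operator of $\pi_*X\wedge\pi_*X'$.

\begin{corollary}
Let $D$ be built from the connection.
\begin{itemize}
\item[1)] Suppose that $D$ is an almost complex structure, integrable for the flat metric and for a metric $g$. Then $g$ is conformally flat if $n\ge5$, and self-dual or anti-self-dual if $n=4$.
\item[2)] If $D$ is involutive for all Ricci-flat metrics, then it is involutive for all metrics.
\end{itemize}
\end{corollary}

\pf 1) The curvature tensors for which the second term vanishes on all of $F$ form an invariant subspace. Suppose that $W_*(g)\ne0$ at some point. The irreducible module of $W_*$ occurs only once among curvature tensors, so the complexification of the subspace contains it. Then $\Hh$ contains all the tensors $H\,ds\,dt$, and $W_*(\Hh)$ is infinite-dimensional. Now apply Theorem 6.2.

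2) The first term vanishes. Where the horizontal rank is at most one, so does the second. At the other points, Theorem 6.1 for the flat metric shows that the vertical vectors generated by all rotations lie in $D$. So the second term vanishes there too. $\Box$

\medskip
In particular, the equation in Theorem 2.1.1 is not equivalent to the Frobenius condition of any distribution built from the connection.

\section{Structures of horizontal rank one}

The case left open by Theorem 5.1 does allow an encoding of the full equations. By Corollary 6.3 such an encoding cannot be built from the connection alone. The following ones use the curvature explicitly. They are elementary modifications of the involutive structure underlying the space of complex null geodesics \cite{LeB}, and their purpose is to show that the bound on the rank is exact.

Let $Q$ be the bundle of non-zero complex null vectors $v$ of a Weyl geometry. Its fibres are complex manifolds, and the Weyl connection preserves their complex structure. Let $X$ be the horizontal lift of $v$ at the point $v$. Since $X$ is holomorphic along the fibres modulo $V^-$, we have $[V^-,X]\subset V^-$. Let $Z=v^i\partial/\partial v^i$.

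\begin{theorem}
In every signature, the natural distribution on $Q$ spanned by $V^-$ and $X+\overline{S(v,v)}\,Z$ is involutive if and only if the Einstein-Weyl equations hold.
\end{theorem}

\pf If $S=0$, it is involutive by the remark above. Conversely, $\bar Z\in V^-$, and the bracket of $\bar Z$ with $X+\overline{S(v,v)}\,Z$ is $2\overline{S(v,v)}\,Z$ modulo $V^-$. So involutivity gives $S(v,v)=0$ for all null $v$. As $S$ is trace-free, $S=0$. $\Box$

\medskip
Now let $n=4$, let $g$ be positive definite, and let $A=0$. For $[v]\in\pp$ put
$$\chi=\frac{S(v,v)}{\sqrt{g(v,\bar v)^2+|S(v,v)|^2}} .$$
The line $\ell$ spanned by $v+\chi\bar v$ depends only on $[v]$. Let $D$ be spanned by $V^-$ and the horizontal lift of $\ell$. Since $|\chi|<1$, we have $D\cap\bar D=0$. So $D$ is a natural almost CR-structure of rank three on the 8-manifold $\pp$.

\begin{theorem}
This structure is integrable if and only if $g$ is Einstein. No natural distribution of higher rank on $\pp$, defined for all metrics and satisfying $D\cap\bar D=0$, has this property.
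\end{theorem}

\pf Horizontal lifts of vector fields on $\M$ preserve $V^-$. So $D$ is involutive exactly when $\ell$ varies holomorphically along the fibres. Take a local section $v$ which is holomorphic along a fibre, and let $0\neq T\in V^-$. Then
$$T(v+\chi\bar v)=(T\chi)\bar v+\chi\,T\bar v .$$
The vector $T\bar v$ is orthogonal to $\bar v$ and not proportional to it, so it is outside the span of $v$ and $\bar v$. Hence $\ell$ is holomorphic if and only if $\chi\equiv0$, that is, $S=0$.

A distribution of higher rank would be an almost complex structure, which Corollary 6.1 excludes. $\Box$

\medskip
Two other hypotheses are also needed. In dimension three, the Einstein-Weyl equations are the integrability conditions of a natural distribution of horizontal rank two \cite{Hit}. It does not contain all translations of flat space, so Theorems 5.1 and 6.1 fail there. The adapted complex structure near the zero section of $T\M$ \cite{LS} is natural and integrable for every analytic Riemannian metric, and so for every Riemannian Einstein metric. Thus Corollary 6.1 fails if dependence on the whole germ of the metric is allowed.

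Our results say nothing about such constructions of infinite order, about bundles with infinite-dimensional fibres, or about twistor descriptions of individual non-self-dual solutions such as \cite{AASS}.

\section{Appendix A}

Here we verify (S1) and (S2), raising indices with $g$. For a symmetric tensor $h$ put
$$B(k)h=h(k,\cdot)-\tfrac12({\rm tr}\,h)\,k .$$
This map is onto for $k\ne0$, because $h\mapsto h-\frac12({\rm tr}\,h)g$ is invertible. The symbol of the Ricci tensor is
$$\sigma_{\rm Ric}(k)h=-\tfrac12\big(q(k)h-k\otimes B(k)h-B(k)h\otimes k\big).$$
Since $B(k)(k\otimes\zeta+\zeta\otimes k)=q(k)\zeta$, we get $B\sigma_{\rm Ric}=0$. If $B(k)h=0$, then $\sigma_{\rm Ric}(k)h=-\frac12q(k)h$. This proves (S2).

The tensor $S$ is the trace-free part of
$${\rm Ric}_{ij}(g)-\tfrac{n-2}2\nabla_{(i}A_{j)}+\tfrac{n-2}4A_iA_j .$$
So $\sigma(k)(h,\eta)$ is the trace-free part of $\sigma_{\rm Ric}(k)h-\frac{n-2}4(k\otimes\eta+\eta\otimes k)$. Given a trace-free $\rho$ and $q(k)\neq0$, take $h=-2\rho/q(k)$ and $\eta=2B(k)h/(n-2)$. Then $\sigma(k)(h,\eta)=\rho$.

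For (ASD), a non-null $k$ identifies $k^\perp$ with the self-dual 2-forms. Under this identification $\sigma(k)$ is a non-zero multiple of the identity on trace-free symmetric tensors on $k^\perp$. So it is onto, and (S1) is proved.

\section{Appendix B}

Here we prove Lemma 6.1. Complete $s,t$ to complex linear coordinates with $g_0=ds\,ds'+dt\,dt'+g_1$, where $g_1$ involves only the remaining variables. Choose a Cartan subalgebra of $\mathfrak{so}(n,\C)$ for which $s,t$ have the weights $(1,0,\dots)$ and $(0,1,\dots)$. Choose positive roots so that their nilpotent algebra $\mathfrak n$ annihilates $s$ and maps $t$ into $\C s$. The tensor $W_*$ takes values in an irreducible module with highest weight vector $(ds\wedge dt)^2$. We call the first component of a weight its \emph{height}.

\medskip\noindent
\emph{1) The heights occurring in $\mathcal W=W_*(\Hh)$ are unbounded.}

The set of heights is symmetric about zero, and $\partial/\partial s'$ raises the height by one. If the heights were bounded, some power of $\partial/\partial s'$ would annihilate $\mathcal W$. By invariance the same power of every null derivative would do so. There are $n$ independent null directions, so the degrees in $\mathcal W$ would be bounded. This contradicts $\dim\mathcal W=\infty$.

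\medskip\noindent
\emph{2) $\mathcal W$ contains $s^j(ds\wedge dt)^2$ for infinitely many $j$.}

Let $\mathfrak p$ be the Lie algebra spanned by $\mathfrak n$ and the translations which preserve $s$. It acts by nilpotent operators on polynomials of bounded degree, and it does not lower heights. Apply Engel's theorem to the $\mathfrak p$-module generated by a weight vector of $\mathcal W$ of large height. We get a non-zero $\mathfrak p$-invariant element, all of whose weight components have large height. Such an element depends only on $s$ and takes $\mathfrak n$-invariant values, so it is $f(s)(ds\wedge dt)^2$. Its weight components belong to $\mathcal W$.

\medskip\noindent
\emph{3) For these $j$, $\Hh$ contains $h_j=s^j(s\,dt-t\,ds)^2$.}

The element found in 2) is a highest weight vector of weight $(j+2,2,0,\dots)$. By complete reducibility, $\Hh$ contains a highest weight vector of the same weight.

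Polynomials are sums of powers of $r^2=g_0(x,x)$ times harmonic polynomials, and harmonic polynomials of degree $d$ have highest weight $(d,0,\dots)$. The only weight of $S^2\C^n$ with second component 2 is $(0,2,0,\dots)$, and it has multiplicity one. So in the tensor product the highest weight $(j+2,2,0,\dots)$ occurs only for $d=j+2$, and at most once. The corresponding vector is $h_j$.

Hence $f(r^2)h_j\in\Hh$ for some polynomial $f\neq0$. The Laplacian preserves $\Hh$, and its power of order $\deg f$ turns this tensor into a non-zero multiple of $h_j$.

\medskip\noindent
\emph{4) Conclusion.}

The subgroup $SL(2,\C)$ of $SO(n,\C)$ acting on $s,t$ gives $\varphi\,(s\,dt-t\,ds)^2\in\Hh$ for every homogeneous $\varphi(s,t)$ of degree $j$. Consider all tensors $h=h_{ss}ds^2+2h_{st}ds\,dt+h_{tt}dt^2$ whose coefficients are polynomials in $s,t$, and put
$$K(h)=\partial_t^2h_{ss}-2\partial_s\partial_th_{st}+\partial_s^2h_{tt}.$$
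A direct computation gives $K\big(\varphi\,(s\,dt-t\,ds)^2\big)=(j+2)(j+3)\varphi$. Since $\Hh$ is invariant under translations and $j$ is unbounded, $K$ maps the tensors of this form in $\Hh$ onto all polynomials in $s,t$.

Finally, $K(h)=0$ is the condition for $h$ to be the symmetrized derivative of a polynomial 1-form $a\,ds+b\,dt$. Such an $h$ is of the form $L_\xi g_0$ and lies in $\Hh$. So every tensor of the above form lies in $\Hh$. $\Box$

\begin{thebibliography}{99}
\bibitem{AASS} T. Adamo, B. Araneda, S. Seet, A. Sharma, Schwarzschild black holes from twistor space, arXiv:2607.06236.
\bibitem{AHS} M. F. Atiyah, N. J. Hitchin, I. M. Singer, Self-duality in four-dimensional Riemannian geometry, Proc. Roy. Soc. London A 362 (1978) 425--461.
\bibitem{CK} D. M. J. Calderbank, B. Kruglikov, Integrability via geometry: dispersionless differential equations in three and four dimensions, Commun. Math. Phys. 382 (2021); arXiv:1612.02753.
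\bibitem{Dav} J. Davidov, Product twistor spaces and Weyl geometry, arXiv:1909.00256.
\bibitem{Des} G. Deschamps, Espaces de twisteurs des structures complexes g\'en\'eralis\'ees, Math. Z. 279 (2015) 703--721.
\bibitem{DK} D. DeTurck, J. Kazdan, Some regularity theorems in Riemannian geometry, Ann. Sci. \'Ecole Norm. Sup. 14 (1981) 249--260.
\bibitem{Gas} J. Gasqui, Sur la r\'esolubilit\'e locale des \'equations d'Einstein, Compositio Math. 47 (1982) 43--69.
\bibitem{Hit} N. J. Hitchin, Complex manifolds and Einstein's equations, Lecture Notes in Math. 970, Springer (1982) 73--99.
\bibitem{Kru} B. Kruglikov, Involutivity of field equations, J. Math. Phys. 51 (2010); arXiv:0902.1685.
\bibitem{LeB} C. LeBrun, Ambi-twistors and Einstein's equations, Class. Quantum Grav. 2 (1985) 555--563.
\bibitem{LS} L. Lempert, R. Sz\H oke, Global solutions of the homogeneous complex Monge-Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds, Math. Ann. 290 (1991) 689--712.
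\bibitem{Mar} M. Marvan, On zero-curvature representations of partial differential equations, in: Differential Geometry and its Applications (Opava, 1992), 103--122.
\bibitem{Nir} L. Nirenberg, A complex Frobenius theorem, in: Seminars on Analytic Functions I, Princeton (1957) 172--189.
\bibitem{Nom} K. Nomizu, On local and global existence of Killing vector fields, Ann. of Math. 72 (1960) 105--120.
\bibitem{Nur} P. Nurowski, Twistor bundles, Einstein equations and real structures, Class. Quantum Grav. 14 (1997) A261; arXiv:dg-ga/9610017.
\bibitem{OR} N. R. O'Brian, J. H. Rawnsley, Twistor spaces, Ann. Global Anal. Geom. 3 (1985) 29--58.
\bibitem{Pen} R. Penrose, Nonlinear gravitons and curved twistor theory, Gen. Rel. Grav. 7 (1976) 31--52.
\bibitem{Ver} A. Verbovetsky, Notes on the horizontal cohomology, Contemp. Math. 219 (1998); arXiv:math/9803115.
\bibitem{Vin} A. M. Vinogradov, The $\mathcal C$-spectral sequence, Lagrangian formalism, and conservation laws I, II, J. Math. Anal. Appl. 100 (1984) 1--129.
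\end{thebibliography}

\end{document}
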